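\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Wg}{\operatorname{Wg}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\tW}{\tilde{\mathcal{W}}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\bD}{\overline{\Delta}}
\newcommand{\bT}{\overline{\mathsf{T}}}
\newcommand{\bP}{\overline{\mathsf{P}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}

\begin{document}

\title[Unitary multimatrix models and the Poisson equation]
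{Unitary Multimatrix Models: The Poisson Equation and Topological Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Guionnet and Novak on the $1/N$
expansion of cumulants in perturbative unitary multimatrix models, including
the recursion for its coefficients. The proof has two ingredients: a geometric
series which solves the large $N$ Poisson equation on an algebra of series in
traces, and integration by parts on the unitary group. A single induction then
yields both the order of each cumulant and its full expansion, with no use of
concentration of measure. All orders are obtained on one explicit ball of
potentials, larger than the original one. We also show that the original
statement needs two amendments, both concerning the deterministic matrices.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

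\subsection{Laurent polynomials and an initial value problem}

\subsubsection{}
We work in the setting of Guionnet and Novak \cite{GN}, and our references are
to the 2014 arXiv text of that paper. Let $B$ be a unital $*$-algebra with a
countable basis $\mathbf{1}=b_0,b_1,b_2,\dots$, and let
\[
L=B*\C\langle u_1^{\pm1},\dots,u_m^{\pm1}\rangle,\qquad u_i^*=u_i^{-1}.
\]
The reduced words in the letters $u_i^{\pm1}$ and $b_j$, $j\geq1$, are the
\emph{monomials}. They are a basis of $L$, and $\|\cdot\|_1$ is the associated
$\ell^1$-norm. As in \cite{GN}, $B$ is a normed algebra for this norm:
$\|b_ib_j\|_1\leq1$. The degree of a word is its number of letters
$u_i^{\pm1}$, and the degree of a polynomial is the largest degree of its
monomials. The monomials of positive degree span a complement $B^\perp$ of $B$.
We write $\Pi$ and $\Pi'$ for the projections onto $B^\perp$ and $B$.

We also fix a \emph{length}. Put $|\mathbf 1|=0$ and $|u_i^{\pm1}|=1$, choose
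positive integers $|b_j|$, $j\geq 1$, such that $b_ib_j$ only involves basis
elements of length at most $|b_i|+|b_j|$, and extend additively to words. The
choice $|b_j|=1$ is always allowed. If $B$ is a polynomial algebra or a group
algebra, one may also use the word length.

\subsubsection{}
Voiculescu's derivative \cite{V} and the cyclic derivative act on words by
\[
\partial_iq=\sum_{q=q_1u_iq_2}q_1u_i\otimes q_2
-\sum_{q=q_1u_i^{-1}q_2}q_1\otimes u_i^{-1}q_2,
\qquad \D_i=m^{\mathrm{op}}\circ\partial_i,
\]
where $m^{\mathrm{op}}(p'\otimes p'')=p''p'$. These formulas are compatible
with the reduction of words. Given a potential $V\in L$ and a unital trace
$\sigma$ on $B$, Collins, Guionnet and Maurel-Segala \cite{CGM} studied the
problem
\begin{equation}\label{eqn:IVP}
\left.\begin{aligned}
\tau\otimes\tau(\partial_ip)+\tau((\D_iV)p)&=0\quad(p\in L,\ 1\leq i\leq m)\\
\tau|_B&=\sigma
\end{aligned}\right\}.
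\end{equation}
By a \emph{solution} we mean a unital trace $\tau$ on $L$ which satisfies
\eqref{eqn:IVP} and is bounded by $1$ on monomials. This is the class in which
the uniqueness argument of \cite{GN} takes place.

\subsubsection{}
The following operators are those of \cite{GN}. The number operator is
$\op{D}q=\deg(q)q$. To define the reduced Laplacian $\Delta q$ of a monomial,
choose an ordered pair of distinct letters $u_i^{\epsilon},u_i^{\epsilon'}$ of
$q$ with the same index $i$, and rotate $q$, without reducing it, into the form
$u_i^{\epsilon}q_1u_i^{\epsilon'}q_2$. Then $\Delta q$ is the sum over all such
pairs of
\begin{equation}\label{eqn:Delta}
\begin{cases}
q_1u_i\otimes q_2u_i&\text{if }\epsilon=\epsilon'=1,\\
u_i^{-1}q_1\otimes u_i^{-1}q_2&\text{if }\epsilon=\epsilon'=-1,\\
-\,q_1\otimes q_2&\text{if }\epsilon\neq\epsilon'.
\end{cases}
\end{equation}
For a functional $\tau$ and a polynomial $p'$, put
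\[
\op{T}_\tau=(\Id\otimes\tau+\tau\otimes\Id)\Delta,\qquad
\op{P}^{p'}p=\sum_{i=1}^m(\D_ip')(\D_ip).
\]
A bar denotes composition on the right with $\op{D}^{-1}$, on the domain
$B^\perp$. Finally,
\[
\Xi_\tau^V=\Id+\Pi\big(\bT_\tau+\bP^V\big).
\]
Both $\bT_\tau$ and $\bP^V$ can produce constant terms, so both are projected
to make $\Xi^V_\tau$ act on $B^\perp$.

\subsection{Gibbs ensembles}
Let $\rho_N:B\to\Mat_N(\C)$ be unital $*$-representations. As in \cite{GN}, the
matrices $\rho_N(b_j)$ are contractions. Write $\chi_N=N^{-1}\Tr\rho_N$. For
$\mathbf U\in U(N)^m$, let $p(\mathbf U)$ be the matrix obtained from $p\in L$
by substituting $\rho_N(b_j)$ for $b_j$ and $U_i$ for $u_i$.

Suppose that $V$ is selfadjoint up to cyclic symmetry, so that $V-V^*$ is a sum
of commutators and $\Tr V(\mathbf U)$ is real. The Gibbs ensemble is the
probability measure
\[
\mu_N^V(\mathrm d\mathbf U)=\frac1{Z_N^V}\,e^{N\Tr V(\mathbf U)}\,\mathrm d\mathbf U
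\]
on $U(N)^m$, where $\mathrm d\mathbf U$ is Haar measure. We denote its
expectation by $\E$ and its joint cumulants by $\kappa_k$. The objects of
interest are
\[
\tW_{kN}(p_1,\dots,p_k)=N^{k-2}\kappa_k\big(\Tr p_1(\mathbf U),\dots,\Tr p_k(\mathbf U)\big).
\]

\subsection{Main result: expansion and recursion at all orders}

\subsubsection{}
Throughout, $J=\{2,\dots,k\}$, and $p_I=(p_j)_{j\in I}$ for $I\subseteq J$. For
multilinear functionals $\tau,\tau'$ we use the notation
\[
\tau\otimes\tau'(q_1\otimes q_2\,\#\,p_I\otimes p_{J\setminus I})
=\tau(q_1,p_I)\,\tau'(q_2,p_{J\setminus I}),
\]
and a tensor $q_1\otimes q_2$ inserted in a single functional fills two of its
arguments.

\begin{thm}\label{thm:main}
Let $V\in L$ be selfadjoint up to cyclic symmetry, with
\begin{equation}\label{eqn:small}
\|V\|_1\deg(V)\,12^{\deg V}<\tfrac13 .
\end{equation}
Let $h\geq0$, and suppose that
\begin{equation}\label{eqn:constants}
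\chi_N(b)=\sum_{g=0}^h\frac{\sigma_g(b)}{N^{2g}}+o(N^{-2h}),\qquad b\in B.
\end{equation}
If $h\geq1$, suppose that the remainders grow subexponentially along the basis:
\begin{equation}\label{eqn:dominated}
\sup_{N,j}\ r^{-|b_j|}N^{2g}\,
\bigg|\chi_N(b_j)-\sum_{\ell<g}\frac{\sigma_\ell(b_j)}{N^{2\ell}}\bigg|<\infty,
\qquad r>1,\quad 1\leq g\leq h.
\end{equation}
Then, for every $k\geq1$ and $p_1,\dots,p_k\in L$,
\begin{equation}\label{eqn:expansion}
\tW_{kN}(p_1,\dots,p_k)=\sum_{g=0}^h\frac{\tau_{kg}(p_1,\dots,p_k)}{N^{2g}}+o(N^{-2h}).
\end{equation}
The coefficients have the following description.
\begin{enumerate}
\item $\tau_{10}$ is the unique solution of \eqref{eqn:IVP} with
$\sigma=\sigma_0$.
\end{enumerate}
The $\tau_{kg}$ are continuous for the norms of Section \ref{sec:weights}, and
$\Xi^V_{\tau_{10}}$ is invertible on the completion of $B^\perp$. Let
$p_1,\dots,p_k\in B^\perp$ and $s=(\Xi^V_{\tau_{10}})^{-1}p_1$.
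\begin{enumerate}
\setcounter{enumi}{1}
\item For $k=1$ and $1\leq g\leq h$,
\[
\tau_{1g}(p_1)=-\sum_{\ell=1}^{g-1}\tau_{1\ell}\otimes\tau_{1(g-\ell)}(\bD s)
-\tau_{2(g-1)}(\bD s)-\sigma_g\big(\Pi'(\bT_{\tau_{10}}+\bP^V)s\big).
\]
\item For $k\geq2$ and $0\leq g\leq h$, with $\tau_{(k+1)(-1)}=0$,
\begin{align*}
\tau_{kg}(p_1,p_J)={}&-\sum_{\ell=1}^g\tau_{k(g-\ell)}(\bT_{\tau_{1\ell}}s,p_J)\\
&-\sum_{\emptyset\neq I\subsetneq J}\ \sum_{\ell=0}^g
\tau_{(|I|+1)\ell}\otimes\tau_{(k-|I|)(g-\ell)}(\bD s\,\#\,p_I\otimes p_{J\setminus I})\\
&-\sum_{j\in J}\tau_{(k-1)g}(\bP^{p_j}s,p_{J\setminus j})
-\tau_{(k+1)(g-1)}(\bD s,p_J).
\end{align*}
\end{enumerate}
\end{thm}

\begin{remark}
In \cite[Theorem 1]{GN}, the expansion is stated for $k\leq K$ and $h\leq K-1$
under the condition
$\|V\|_1\deg(V)\,2^{(K-1)\deg V}12^{\deg V}<\frac7{66}$. For every $K$, this
implies \eqref{eqn:small}.

Our statement contains two items which are not printed there: the condition
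\eqref{eqn:dominated}, and the last term in (2). Neither can be omitted. We
show in Section \ref{sec:amendments} that the printed recursion fails already
for $V=0$, and that \eqref{eqn:expansion} can fail, for arbitrarily small $V$,
if \eqref{eqn:constants} is only known for each $b$ separately. Condition
\eqref{eqn:dominated} holds in particular when \eqref{eqn:constants} is an
expansion in the norm dual to $\|\cdot\|_1$. With no assumption on $\chi_N$ at
all, the expansion remains valid with coefficients that depend on $\chi_N$; see
Theorem \ref{thm:universal} and Remark \ref{rem:frozen}.
\end{remark}

\subsubsection{}
The idea is to allow products of traces as observables. On these, the generator
of the Langevin dynamics of $\mu_N^V$ is proportional to $\op A+N^{-2}\op M$,
where $\op A$ and $\op M$ do not depend on $N$. In a norm weighted by Catalan
numbers, $\op A$ is a small perturbation of the degree operator. Every
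observable $f$ can therefore be written as $\op Qf+\op{AG}f$, with $\op Qf$
deterministic. Make this substitution in one argument of a cumulant and
integrate by parts. Each resulting term either is deterministic, or has one
argument fewer, or has gained a factor $N^{-2}$. Iteration gives the expansion,
and the remainders are controlled by the fact that normalized traces of
monomials are at most $1$. The recursion is read off afterwards.

\subsubsection{}
The leading order in Theorem \ref{thm:main} is due to \cite{CGM}. The proof in
\cite{GN} bounds the cumulants by concentration of measure or changes of
variables, improves these bounds by an induction over the Schwinger-Dyson
lattice, extracts limit points, and identifies them by a double induction. None
of these steps occurs below. Buc-d'Alch\'e \cite{B} combined the techniques of
\cite{GN} with Weingarten calculus and identified the coefficients as generating
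series of maps. He obtained a ball of potentials independent of $k$ and $h$, and
an expansion with no hypothesis on $\chi_N$. These two features are therefore
not new here; our contribution is the proof. For Hermitian models, expansions by
free stochastic calculus are given in \cite{PS,JNP}, and formal expansions for
smooth potentials are given in \cite{CN}.

Our tools have well-known antecedents. The operators above and the identity
\eqref{eqn:gradient} come from \cite{GN}. The splitting of the Laplacian on trace
polynomials into a derivation and a term of order $N^{-2}$ is found in
\cite{Ce,DHK}. Linear equations for products of traces, controlled by Catalan
numbers, are central to the work of Chatterjee \cite{Ch} and Chatterjee and
Jafarov \cite{CJ} on lattice gauge theory, where $1/N$ expansions of moments are
obtained for couplings in a range depending on the order. Solving a Poisson
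equation approximately is the principle behind Stein's method for matrix models
\cite{LLW} and approximate transport \cite{FG}. Computing cumulants by iterating
the inverse generator and the carr\'e du champ is an idea of Nourdin and Peccati
\cite{NP} on Wiener space.

\subsection{Organization}
Section \ref{sec:prelim} introduces the norms. Section \ref{sec:Poisson} solves
the Poisson equation, and Section \ref{sec:SD} carries out the integration by
parts. Theorem \ref{thm:main} is proved in Section \ref{sec:asymptotics}; the
proof uses no result from the papers cited above. Section \ref{sec:amendments},
which is not needed for the proof, justifies the two amendments.

\section{Preliminaries}\label{sec:prelim}

\subsection{Catalan weights}\label{sec:weights}
Set
\begin{equation}\label{eqn:Catalan}
\omega_0=\omega_1=1,\qquad
\omega_d=3\sum_{j=1}^{d-1}\omega_j\omega_{d-j}\quad(d\geq2).
\end{equation}
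Thus $\omega_{n+1}=\frac{3^n}{n+1}\binom{2n}{n}$. The ratio of consecutive
Catalan numbers lies in $[1,4]$, and $\binom{2n}{n}\geq4^n/(2n+1)$. Hence
\begin{equation}\label{eqn:growth}
\omega_d\leq\omega_{d+1}\leq12\,\omega_d\quad(d\geq0),\qquad
12^d\leq24\,d^2\omega_d\quad(d\geq1).
\end{equation}

For $r>1$, let $\|\cdot\|_r$ be the weighted $\ell^1$-norm on $L$ in which a
monomial has norm
\[
\|q\|_r=r^{|q|}\omega_{\deg q}.
\]
On $L\otimes L$ we use the $\ell^1$-norm with the product weights. A word $w$
that is not reduced satisfies $\|w\|_r\leq r^{|w|}\omega_{\deg w}$, with length
and degree counted before reduction. Indeed, cancelling a pair
$u_i^{\pm1}u_i^{\mp1}$ or expanding a product $b_ib_j$ shortens the word, and
increases neither length, nor degree, nor the sum of the moduli of the
coefficients.

\begin{lem}\label{lem:estimates}
For monomials $q,q'$ of degrees $d,d'$,
\[
\|\Delta q\|_r\leq\frac d3\|q\|_r,\qquad
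\|\op P^{q'}q\|_r\leq dd'\,12^{d'}r^{|q'|}\|q\|_r\leq24\,d\,d'^{\,3}\|q\|_r\|q'\|_r .
\]
\end{lem}

\begin{proof}
In \eqref{eqn:Delta}, there are $d$ choices for the first letter. The second is
then specified by the number $j=\deg q_1+1\in\{1,\dots,d-1\}$. The two factors
have degrees at most $j$ and $d-j$, and total length at most $|q|$. So the first
bound follows from \eqref{eqn:Catalan}. Next, $\op P^{q'}q$ is a signed sum of
at most $dd'$ words of degree $d+d'$ and length $|q|+|q'|$, and
\eqref{eqn:growth} gives the other two bounds.
\end{proof}

Write $V=\sum_qv_qq$. By \eqref{eqn:small}, we may fix $r_0>1$ such that
\[
\theta:=\sum_q|v_q|\deg(q)\,12^{\deg q}r_0^{|q|}<\tfrac13 .
\]
From now on, $r$ and $r'$ lie in $(1,r_0]$. Lemma \ref{lem:estimates} gives the
operator norm bounds
\begin{equation}\label{eqn:norms}
\|\bD\|_r\leq\tfrac13,\qquad\|\bP^V\|_r\leq\theta .
\end{equation}
It also shows that $\bP^p$ is bounded for each $p\in L$, and that $\bT_\tau$ is
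bounded for each bounded functional $\tau$. If $|\tau(q)|\leq1$ on monomials,
then $\|\bT_\tau\|_r\leq\frac23$. In that case
$\|\Xi_\tau^V-\Id\|_r\leq\frac23+\theta<1$, so $\Xi^V_\tau$ is invertible on the
completion of $B^\perp$.

\subsection{Trace series}
Introduce a commuting variable $[q]$ for each monomial $q\neq\mathbf1$, and put
$[\mathbf1]=1$. Extend the bracket linearly to $L$, and to $L\otimes L$ by
$[q\otimes q']=[q][q']$. Polynomials in these variables are \emph{trace
polynomials}. No cyclic identification is imposed. For a product
$\m=[q_1]\cdots[q_n]$, set
\[
\deg\m=\sum_a\deg q_a,\qquad|\m|=\sum_a|q_a|,\qquad\|\m\|_r=\prod_a\|q_a\|_r .
\]
Let $\A_r$ be the Banach algebra of series $f=\sum_\m f(\m)\m$ with
$\|f\|_r=\sum_\m|f(\m)|\,\|\m\|_r<\infty$. Let $\Z_r\subseteq\A_r$ consist of
the series whose terms all have degree zero, and put $\A=\bigcup_r\A_r$.

If a unital trace $\tau$ is bounded by $1$ on monomials, the substitution
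$[q]\mapsto\tau(q)$ defines an algebra homomorphism $f\mapsto f(\tau)$, with
\begin{equation}\label{eqn:evaluation}
|f(\tau)|\leq\|f\|_r .
\end{equation}
For $f\in\Z_r$ the value depends only on $\tau|_B$, and we write it as
$f(\tau|_B)$.

\subsection{The cyclic gradient identity}
For every unital trace $\tau$ and every monomial $q$,
\begin{equation}\label{eqn:gradient}
\sum_{i=1}^m\tau\otimes\tau(\partial_i\D_iq)=\tau(\op Dq)+\tau\otimes\tau(\Delta q).
\end{equation}
Indeed, the left side is a sum over ordered pairs of letters $u_i^{\pm1}$ of
$q$, the first chosen by $\D_i$ and the second by $\partial_i$. Choosing the
same letter twice contributes $\tau(q)$. Choosing two distinct letters produces
the tensor \eqref{eqn:Delta}, except that for $\epsilon\neq\epsilon'$ one of its
factors is conjugated by $u_i$. This conjugation does not affect the trace.

\section{The Poisson equation}\label{sec:Poisson}

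\subsection{The generator}
For trace polynomials $f,f'$, write $\nabla_qf=\partial f/\partial[q]$ and define
\begin{align*}
\op Af&=\sum_q\big([\op Dq]+[\Delta q]+[\op P^Vq]\big)\nabla_qf,\\
\op Mf&=\sum_{q,q'}[\op P^{q'}q]\,\nabla_q\nabla_{q'}f,\qquad
\Gamma(f,f')=\sum_{q,q'}[\op P^{q'}q]\,\nabla_qf\,\nabla_{q'}f'.
\end{align*}
We have $\op A=\op D+\op R$, where now $\op D\m=\deg(\m)\m$, and $\op R$ is the
derivation sending $[q]$ to $[\Delta q]+[\op P^Vq]$. Sum the bounds
\eqref{eqn:norms} over the factors of $\m$, and the last bound of Lemma
\ref{lem:estimates} over pairs of factors. This gives
\begin{equation}\label{eqn:R}
\|\op R\m\|_r\leq\tfrac23\deg(\m)\|\m\|_r
\end{equation}
and
\[
\|\op M\m\|_r\leq24\deg(\m)^4\|\m\|_r,\qquad
\|\Gamma(\m,\n)\|_r\leq24\deg(\m)\deg(\n)^3\|\m\|_r\|\n\|_r .
\]
Since $\deg\m\leq|\m|$ and $\|\m\|_{r'}=(r'/r)^{|\m|}\|\m\|_r$, any decrease of
$r$ absorbs the powers of the degree. Thus, for $r'<r$, we have bounded maps
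\begin{equation}\label{eqn:loss}
\op A,\op M:\A_r\to\A_{r'},\qquad\Gamma:\A_r\times\A_r\to\A_{r'},
\end{equation}
with bounds depending only on $r$ and $r'$. In particular, all three act on $\A$.

\subsection{Existence and uniqueness}

\begin{prop}\label{prop:Poisson}
There are linear maps $\op G,\op Q$ on $\A$ such that, for every $r$, the maps
$\op G:\A_r\to\A_r$ and $\op Q:\A_r\to\Z_r$ have norm at most $3$, and
\begin{equation}\label{eqn:Poisson}
f=\op Qf+\op{AG}f,\qquad f\in\A.
\end{equation}
\end{prop}

\begin{proof}
Let $\Pi'$ extract the terms of degree zero, and let $\op D^{-1}$ vanish on
these terms. Then $\Pi'+\op A\op D^{-1}=\Id+\op R\op D^{-1}$, and
$\|\op R\op D^{-1}\|_r\leq\frac23$ by \eqref{eqn:R}. Put
$\op S=\sum_{n\geq0}(-\op R\op D^{-1})^n$, and take $\op Q=\Pi'\op S$ and
$\op G=\op D^{-1}\op S$.
\end{proof}

\begin{cor}\label{cor:uniqueness}
Any solution $\tau$ of \eqref{eqn:IVP} is given by $\tau(p)=(\op Q[p])(\sigma)$.
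\end{cor}

\begin{proof}
Take $p=\D_iq$ in \eqref{eqn:IVP} and sum over $i$. By \eqref{eqn:gradient}, we
get $(\op A[q])(\tau)=0$. As $\op A$ is a derivation, $(\op Af)(\tau)=0$ for all
trace polynomials $f$, and by continuity for all $f\in\A$. Now evaluate
\eqref{eqn:Poisson} at $\tau$, with $f=[p]$.
\end{proof}

\section{The Schwinger-Dyson equation for trace series}\label{sec:SD}

\subsection{Cumulants}
Evaluation at the random trace $p\mapsto N^{-1}\Tr p(\mathbf U)$ turns each
$f\in\A$ into a random variable, which we also call $f$. An element $c\in\Z_r$
becomes the deterministic number $c(\chi_N)$. Put
\[
\K_k(f_1,\dots,f_k)=N^{2k-2}\kappa_k(f_1,\dots,f_k),
\]
so that $\tW_{kN}(p_1,\dots,p_k)=\K_k([p_1],\dots,[p_k])$. A cumulant is a
polynomial in moments, so \eqref{eqn:evaluation} gives the trivial bound
\begin{equation}\label{eqn:trivial}
|\K_k(f_1,\dots,f_k)|\leq C_kN^{2k-2}\prod_j\|f_j\|_r .
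\end{equation}

Given $f_2,\dots,f_k$, let $\phi=N^2\sum_{j\in J}z_jf_j$ and
$\langle f\rangle=\E[fe^\phi]/\E[e^\phi]$, for $z$ near $0$. By the generating
function for cumulants, the coefficient of $\prod_{j\in I}z_j$ in
$\langle f\rangle$ is $\K_{|I|+1}(f,f_I)$. Likewise, the coefficient of
$z_2\cdots z_k$ in $\langle ff'\rangle-\langle f\rangle\langle f'\rangle$ is
$N^{-2}\K_{k+1}(f,f',f_J)$. Therefore
\begin{equation}\label{eqn:product}
\K_k(ff',f_J)=\frac{\K_{k+1}(f,f',f_J)}{N^2}
+\sum_{I\subseteq J}\K_{|I|+1}(f,f_I)\,\K_{k-|I|}(f',f_{J\setminus I}).
\end{equation}

\subsection{Integration by parts}

\begin{lem}\label{lem:parts}
Let $p\in L$, and let $F$ be an entire function of finitely many of the
variables $[q]$. Then
\[
\E\Big[\big([\partial_ip]+[(\D_iV)p]\big)F
+\frac1{N^2}\sum_{q'}[(\D_iq')p]\,\nabla_{q'}F\Big]=0 .
\]
\end{lem}

\begin{proof}
Let $E_{ab}$ be a matrix unit, viewed in the complexified Lie algebra of the
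$i$th copy of $U(N)$, and let $X_{ab}$ be the corresponding left-invariant
vector field. Then $X_{ab}U_i=U_iE_{ab}$ and
$X_{ab}U_i^{-1}=-E_{ab}U_i^{-1}$. Hence, if $\partial_ip=\sum p'\otimes p''$, we
have $X_{ab}\,p(\mathbf U)=\sum p'(\mathbf U)E_{ab}\,p''(\mathbf U)$. It follows
that
\[
\sum_{a,b}X_{ab}\big(p(\mathbf U)_{ab}\big)=N^2[\partial_ip],\qquad
\sum_{a,b}p(\mathbf U)_{ab}\,X_{ab}[q']=[(\D_iq')p].
\]
By invariance of Haar measure, the function
$\sum_{a,b}X_{ab}\big(p(\mathbf U)_{ab}\,F\,e^{N^2[V]}\big)$ has integral zero.
Expand it by the product rule and divide by $N^2Z_N^V$.
\end{proof}

\begin{prop}\label{prop:SD}
For $k\geq1$ and $f,f_2,\dots,f_k\in\A$,
\begin{equation}\label{eqn:SD}
\K_k(\op Af,f_J)+\frac1{N^2}\K_k(\op Mf,f_J)
+\sum_{j\in J}\K_{k-1}\big(\Gamma(f,f_j),f_{J\setminus j}\big)=0 .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eqn:loss} and \eqref{eqn:trivial}, it is enough to treat trace
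polynomials. Apply Lemma \ref{lem:parts} with $p=\D_iq$ and
$F=e^\phi\nabla_qf$, sum over $i$ and $q$, and use \eqref{eqn:gradient}. After
division by $\E[e^\phi]$, the result is
\[
\Big\langle\op Af+\frac1{N^2}\op Mf+\sum_{j\in J}z_j\Gamma(f,f_j)\Big\rangle=0 .
\]
Extract the coefficient of $z_2\cdots z_k$.
\end{proof}

\section{Asymptotic analysis}\label{sec:asymptotics}

\subsection{Expansion for arbitrary deterministic matrices}
Insert \eqref{eqn:Poisson} into the first argument of $\K_k$, and apply
\eqref{eqn:SD} with $f=\op Gf_1$. As $\op Qf_1$ is deterministic, we obtain
\begin{equation}\label{eqn:key}
\begin{split}
\K_k(f_1,f_J)={}&\delta_{k1}(\op Qf_1)(\chi_N)-\frac1{N^2}\K_k(\op{MG}f_1,f_J)\\
&-\sum_{j\in J}\K_{k-1}\big(\Gamma(\op Gf_1,f_j),f_{J\setminus j}\big).
\end{split}
\end{equation}
Accordingly, define multilinear maps $c_{kg}$ on $\A^k$ by $c_{kg}=0$ for $g<0$
and, for $g\geq0$,
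\begin{align*}
c_{kg}(f_1,f_J)={}&\delta_{k1}\delta_{g0}\,\op Qf_1-c_{k(g-1)}(\op{MG}f_1,f_J)\\
&-\sum_{j\in J}c_{(k-1)g}\big(\Gamma(\op Gf_1,f_j),f_{J\setminus j}\big).
\end{align*}
These maps do not depend on $N$ or $\rho_N$. Each is a finite sum of
compositions of $\op Q,\op G,\op M,\Gamma$, so it is bounded from $\A_r^k$ to
$\Z_{r'}$ whenever $r'<r$.

\begin{thm}\label{thm:universal}
Let $V$ be as in Theorem \ref{thm:main}. For $k\geq1$, $h\geq-k$ and
$r\in(1,r_0]$, there is a constant $C$, depending only on $k,h,r$, such that
\[
\bigg|\K_k(f_1,\dots,f_k)-\sum_{g=0}^h\frac{c_{kg}(f_1,\dots,f_k)(\chi_N)}{N^{2g}}\bigg|
\leq\frac{C}{N^{2h+2}}\prod_j\|f_j\|_r
\]
for all $N$, all $\rho_N$, and all $f_1,\dots,f_k\in\A_r$. The sum is empty when
$h<0$.
\end{thm}

\begin{proof}
We use induction on $k+h$. The case $k+h=0$ is \eqref{eqn:trivial}. If $k+h>0$,
apply the cases $(k,h-1)$ and $(k-1,h)$ to the cumulants on the right of
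\eqref{eqn:key}, with $\sqrt r$ in place of $r$. By Proposition
\ref{prop:Poisson} and \eqref{eqn:loss}, both give errors of the required size.
The main terms add up to the stated sum by the definition of $c_{kg}$. Note that
when $k=1$ the sum over $J$ is absent, and $h\geq0$, so that the term
$\op Qf_1$ does occur in the stated sum.
\end{proof}

\subsection{Expansion of the constants}
We now assume \eqref{eqn:constants} and \eqref{eqn:dominated}.

\begin{lem}\label{lem:constants}
There are linear functionals $\lambda_0,\dots,\lambda_h$, bounded on every
$\Z_r$, such that
\[
c(\chi_N)=\sum_{g=0}^h\frac{\lambda_g(c)}{N^{2g}}+o(N^{-2h}),\qquad c\in\Z_r .
\]
\end{lem}

\begin{proof}
For a sequence $a_N=\sum_{g\leq h}a^{(g)}N^{-2g}+o(N^{-2h})$ and
$0\leq g\leq h$, put
\[
a_N^{[g]}=N^{2g}\Big(a_N-\sum_{\ell<g}a^{(\ell)}N^{-2\ell}\Big),\qquad
\nu_g(a)=\sup_N|a^{[g]}_N| .
\]
Then $a_N^{[g]}\to a^{(g)}$. A product of two such sequences has an expansion of
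the same form, and
$(a\tilde a)_N^{[g]}=\sum_{\ell<g}a^{(\ell)}\tilde a_N^{[g-\ell]}+a_N^{[g]}\tilde a_N$.
Hence $\nu_g(a\tilde a)\leq\sum_{\ell=0}^g\nu_\ell(a)\nu_{g-\ell}(\tilde a)$.

Apply this to $\m(\chi_N)$, where $\m=[b_{j_1}]\cdots[b_{j_n}]$. Each factor has
$\nu_0\leq1$, and $\nu_\ell\leq Cr^{|b_j|/2}$ for $1\leq\ell\leq h$, by
\eqref{eqn:dominated}. There are at most $n^g$ ways to distribute $g$ among the
factors, and $n\leq|\m|$. So
\[
\nu_g\big(\m(\chi_N)\big)\leq(Cn)^gr^{|\m|/2}\leq C'\|\m\|_r .
\]
By dominated convergence, the expansions of the $\m(\chi_N)$ can be summed
against the coefficients of $c$, and $|\lambda_g(c)|\leq C'\|c\|_r$.
\end{proof}

Theorem \ref{thm:universal} and Lemma \ref{lem:constants} prove
\eqref{eqn:expansion} for every $k$, with
\[
\tau_{kg}(p_1,\dots,p_k)=\sum_{\ell=0}^g\lambda_\ell\big(c_{k(g-\ell)}([p_1],\dots,[p_k])\big).
\]
This formula shows that $\tau_{kg}$ is a bounded multilinear functional for each
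$\|\cdot\|_r$. From the same properties of $\tW_{kN}$, we see that
$\tau_{1g}|_B=\sigma_g$, and that for $k\geq2$ the functional $\tau_{kg}$
vanishes when an argument lies in $B$.

\subsection{The recursion}
Lemma \ref{lem:parts} with $F=1$, together with \eqref{eqn:product}, gives
\[
\tW_{1N}\otimes\tW_{1N}(\partial_ip)+\tW_{1N}((\D_iV)p)=-N^{-2}\tW_{2N}(\partial_ip).
\]
The right side tends to zero by \eqref{eqn:expansion}. Each $\tW_{1N}$ is a
unital trace bounded by $1$ on monomials, so the limit $\tau_{10}$ is a solution
of \eqref{eqn:IVP} with $\sigma=\sigma_0$. Corollary \ref{cor:uniqueness}
completes the proof of (1). The invertibility of $\Xi^V_{\tau_{10}}$ was shown
in Section \ref{sec:weights}.

Next, let $s\in B^\perp$, and take $f=[\op D^{-1}s]$ and $f_j=[p_j]$ in
\eqref{eqn:SD}. Then
\[
\op Af=[s]+[\bD s]+[\bP^Vs],\qquad\op Mf=0,\qquad\Gamma(f,f_j)=[\bP^{p_j}s].
\]
Expand the term $[\bD s]$ by \eqref{eqn:product}, and insert
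\eqref{eqn:expansion}. For $g\leq h$, the coefficient of $N^{-2g}$ is
\begin{equation}\label{eqn:coefficient}
\begin{split}
0={}&\tau_{kg}(s+\bP^Vs,p_J)
+\sum_{I\subseteq J}\sum_{\ell=0}^g
\tau_{(|I|+1)\ell}\otimes\tau_{(k-|I|)(g-\ell)}(\bD s\,\#\,p_I\otimes p_{J\setminus I})\\
&+\sum_{j\in J}\tau_{(k-1)g}(\bP^{p_j}s,p_{J\setminus j})+\tau_{(k+1)(g-1)}(\bD s,p_J).
\end{split}
\end{equation}
Every term is continuous in $s$, so we may take $s=(\Xi^V_{\tau_{10}})^{-1}p_1$.

Let $(k,g)\neq(1,0)$. The terms $(I,\ell)=(\emptyset,0)$ and $(J,g)$ of the
double sum are then distinct, and add up to
$\tau_{kg}(\bT_{\tau_{10}}s,p_J)$. Together with the first term of
\eqref{eqn:coefficient}, they give
\[
\tau_{kg}\big(s+\bT_{\tau_{10}}s+\bP^Vs,\,p_J\big)
=\tau_{kg}(p_1,p_J)+\delta_{k1}\,\sigma_g\big(\Pi'(\bT_{\tau_{10}}+\bP^V)s\big).
\]
For $k=1$, equation \eqref{eqn:coefficient} is now (2). For $k\geq2$ and
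$1\leq\ell\leq g$, the terms $(\emptyset,\ell)$ and $(J,g-\ell)$ add up to
$\tau_{k(g-\ell)}(\bT_{\tau_{1\ell}}s,p_J)$, and \eqref{eqn:coefficient} is (3).
This proves Theorem \ref{thm:main}. \qed

\begin{remark}\label{rem:frozen}
The proof is unchanged if $N$ runs through an infinite subset of the integers.
Apply it to the direct sums of copies of one representation $\rho_{N_0}$, all of
which have normalized character $\chi_{N_0}$. We find that the coefficients
$c_{kg}([p_1],\dots,[p_k])(\chi_{N_0})$ in Theorem \ref{thm:universal} satisfy
(1)--(3) with $\sigma_0=\chi_{N_0}$ and $\sigma_g=0$ for $g\geq1$. This is the
variant stated in the remark following \cite[Theorem 1]{GN}. It requires neither
\eqref{eqn:constants} nor \eqref{eqn:dominated}.
\end{remark}

\section{Necessity of the two amendments}\label{sec:amendments}

In this section $m=1$ and $u=u_1$.

\subsection{The last term of the recursion}
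Let $V=0$ and $q=b_1ub_1u^{-1}$. Then $\tW_{1N}(q)=\chi_N(b_1)^2$, so
$\tau_{11}(q)=2\sigma_0(b_1)\sigma_1(b_1)$. This is nonzero if, for example,
$B=\C[b_1]$ and $\rho_N(b_1)$ is the scalar $\frac12(1+N^{-2})$. On the other
hand, $\bD q=-b_1\otimes b_1$, so $\Xi^0_{\tau_{10}}q=q$ and
$\tau_{20}(\bD q)=0$. The whole of $\tau_{11}(q)$ thus comes from the last term
of (2).

\subsection{Pointwise expansion of the constants is not enough}

\begin{prop}
Let $B=\C[\mathbb Z^2]$, with the group elements as basis and unitary generators
$x,y$. Put
\[
V_t=t\,(xux^{-1}u^{-1}+x^{-1}uxu^{-1}),\qquad p=yuy^{-1}u^{-1}.
\]
There are arbitrarily small $t>0$, and for each of them representations
$\rho_N$, such that \eqref{eqn:constants} holds for every $h$, while
$|\tW_{1N}(p)-\tau_{10}(p)|\geq1/N$ for all large $N$. In particular,
\eqref{eqn:expansion} fails for $k=h=1$.
\end{prop}

\begin{proof}
Let $X$ be the diagonal matrix of the $N$th roots of unity. Take $\rho_N(x)=X$
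and $\rho_N(y)=X^{n_N}$, where $n_N\to\infty$ and $n_N=o(N)$. For each $b\in B$
and all large $N$, we have $\chi_N(b)=\sigma_0(b)$, where $\sigma_0$ is the
canonical trace of the group algebra. So \eqref{eqn:constants} holds for every
$h$. By the case $h=0$ of Theorem \ref{thm:main}, $\tW_{1N}(p)$ converges for
small $t$ to a number $\tau_{10}(p)$ independent of the sequence $(n_N)$.

Put $Y_a=\Tr(X^aUX^{-a}U^{-1})$ and $w_{nN}(t)=N^{-1}\E Y_n$, so that
$\tW_{1N}(p)=w_{n_NN}(t)$. For fixed $n\geq1$, the case $h=0$ and Corollary
\ref{cor:uniqueness} give
\[
w_n(t):=\lim_{N\to\infty}w_{nN}(t)=\big(\op Q[x^nux^{-n}u^{-1}]\big)(\sigma_0).
\]
The series defining $\op Q$ converges uniformly for small complex $t$, so the
$w_n$ are holomorphic in a common disc around $0$. We claim that
\begin{equation}\label{eqn:claim}
w_n(t)=t^n+O(t^{n+1}).
\end{equation}

The Weingarten formula \cite{CS} states that, under Haar measure and for
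$N\geq d$,
\[
\int Y_{a_1}\cdots Y_{a_d}\,\mathrm dU=\sum_{\alpha,\beta\in S_d}\Wg(\alpha^{-1}\beta)
\prod_{\gamma\in\alpha}\Tr X^{a_\gamma}\prod_{\gamma\in\beta}\Tr X^{-a_\gamma}.
\]
Here $\gamma$ runs over cycles, $a_\gamma=\sum_{l\in\gamma}a_l$, and
$\Wg(\pi)=N^{-d}(\delta_{\pi,\mathrm{id}}+O(1/N))$. Take $a_1=n$,
$a_2,\dots,a_d=\pm1$, $d\leq n+1$ and $N>2n$. A term vanishes unless every
$a_\gamma$ is zero. This forces $d=n+1$ and $a_2=\dots=a_d=-1$, and it forces
$\alpha,\beta$ to be full cycles. In that case the integral is
$n!\,N^{1-n}(1+O(1/N))$. The density of the ensemble is proportional to
$e^{tN(Y_1+Y_{-1})}$. Hence the Taylor series of $w_{nN}$ at $0$ begins with
$(1+O(1/N))\,t^n$. Moreover, the derivative of order $n+1$ of $w_{nN}$ at $t$ is
$\tW_{(n+2)N}(x^nux^{-n}u^{-1},V_1,\dots,V_1)$. By Theorem \ref{thm:universal}
with $h=-1$, this is bounded uniformly in $N$ and in small real $t$. Taylor's
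formula gives \eqref{eqn:claim}.

By \eqref{eqn:claim}, the holomorphic functions $w_n$ are pairwise distinct. So
for all but countably many small $t>0$, the numbers $w_n(t)$ are pairwise
distinct. Fix such a $t$. Then $w_n(t)\neq\tau_{10}(p)$ for all large $n$. For
these $n$, choose increasing integers $N_n\geq n^2$ such that
$|w_{nN}(t)-\tau_{10}(p)|\geq1/N$ whenever $N\geq N_n$. It remains to set
$n_N=n$ for $N_n\leq N<N_{n+1}$.
\end{proof}

\end{document}
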